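\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O_F}
\newcommand{\dd}{\mathfrak d}
\newcommand{\PP}{\mathbb P^1(\mathbb R)}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
\LARGE Generalized Dedekind sums and $L$-values at $s=0$:
a proof by partition of unity.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
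\end{center}
\bigskip

\tableofcontents

\section{Introduction}

Throughout, $F$ is a totally real field of degree $n$ and class number
one, with ring of integers $\OO$ and real embeddings $a\mapsto a_k$.
Through these embeddings $\Gamma=SL_2(\OO)$ acts on $\HH^n$, where $\HH$
is the upper half-plane. Charollois \cite{Ch} attached Dedekind sums to
$F$, and showed that their values at certain algebraic points compute
derivatives of partial Hecke $L$-functions at $s=0$. This note gives a
short proof of his theorem, starting from the definitions.

\smallskip

The model is the case $F=\Q$. A hyperbolic matrix $A\in SL_2(\Z)$ has a
Rademacher invariant $\Psi(A)$, which is read off from the behaviour of
$\ln\eta$ under $A$. It also has an $L$-function $L_A$, a signed sum over
a lattice in a real quadratic field. Meyer's theorem \cite{Me}, in the
form given by Atiyah \cite{At}, says that $L_A(0)=\Psi(A)$.

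Over $F$, the part of $\ln\eta$ is played by a function $\Lambda$ on
$\HH^n$ due to Hara \cite{Ha}, whose real part goes back to Asai
\cite{As}. The relevant matrices have one hyperbolic component and $n-1$
elliptic ones. For these, \cite[Th\'eor\`eme 6]{Ch} states that $L_A$
vanishes to order at least $n-1$ at $s=0$ and that
$$L_A^{(n-1)}(0)=(n-1)!\,\Psi(A).$$
The proof in \cite{Ch} follows the method of Hecke, Meyer and Siegel
\cite{Si}. It writes $L_A(s)$ as a geodesic period of a derivative of the
Hilbert Eisenstein series. It takes from \cite{As} the continuation, the
functional equation and the Kronecker limit formula of that series, as
well as the transformation law of $\Reel\Lambda$. It then evaluates the
period. The related results of Yamamoto \cite{Ya} and of Charollois and
Darmon \cite{CD} also rest on periods.

\smallskip

We work instead with functions on the circle $\PP$. One Poisson summation
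produces an $A$-invariant linear form $D$ on $C^\infty(\PP)$. A smooth
partition of unity for the action of $A$ gives a function $\chi$ with
$$L_A(s)=D(\chi)\,s^{n-1}+O(s^n).$$
On the other hand $\Psi(A)=\frac2\pi D(\theta)$, where $\theta$ is the
angle through which $A$ turns a line of $\R^2$. The theorem holds because
$\frac\pi2\chi-\theta$ has the form $\psi|A-\psi$, and $D$ kills such
functions. There is no period to unfold or to evaluate, and no passage
from $s=1$ to $s=0$. No result of \cite{Ch}, \cite{Ha} or \cite{As} is
used: the only arithmetic facts quoted are the classical ones about
$\zeta_F$ listed in \S\ref{notation}.

\smallskip

The ingredients have well-known sources. Formula (\ref{poisson}) below is
the usual Fourier expansion of an Eisenstein series, written for an
arbitrary smooth test function and continued in the usual way by
integration by parts. For $F=\Q$ this is the point of view of the
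Eisenstein distributions of Unterberger \cite{Un}. Its leading term does
for us the work of the limit formula. The function $\chi$ is a smooth
substitute for the fundamental sectors of Shintani \cite{Sh} and Zagier
\cite{Za}. The comparison of $\chi$ with $\theta$ imitates the proof that
the mean displacement of a circle map, with respect to an invariant
measure, does not depend on the coordinate; for the link between circle
dynamics and Rademacher's function see Barge and Ghys \cite{BG}. What we
have not found in the literature is the use of this comparison in place
of Hecke's period formula.

\section{An invariant linear form on the circle.}

We first recall the definition of $\Lambda$. We then construct the form
$D$ and show that the increments of $\Lambda$ are among its values.

\subsection{The functions $\Lambda$ and $\Phi$.}\label{notation}

Write $d_F$, $\dd$, $U_F$ and $R_F$ for the discriminant, different, unit
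group and regulator of $F$, with $R_\Q=1$. The function $\zeta_F$ is
holomorphic on $\C$ except for a simple pole at $1$, of residue
$2^{n-1}R_F/\sqrt{d_F}$. By its functional equation
(\cite[VII, \S5]{Ne}), it has zeros of order $n$ at $-2,-4,\dots$, and
\begin{equation}\label{zeta}
\zeta_F(s)=-\frac{R_F}2\,s^{n-1}+O(s^n),\qquad
\zeta_F(-1)=\frac{d_F^{3/2}\,\zeta_F(2)}{(-2\pi^2)^n}.
\end{equation}

The symbols $\ln$ and $\arg$ denote principal branches, and a prime on a
sum excludes zero. Put $e(x)=e^{2i\pi x}$, and
$e_\xi(\tau)=e(\xi\Reel\tau+i|\xi|\Ima\tau)$ for $\xi\in\R$ and
$\tau\in\HH$. For $0\neq\xi\in\dd^{-1}$ put
$\sigma_t(\xi)=\sum_{\mathfrak a\mid\xi\dd}N(\mathfrak a)^t$. For
$z\in\HH^n$ put $y_k=\Ima z_k$ and $\hat z=(z_2,\dots,z_n)$. We single
out the first embedding, which is no restriction since the numbering is
arbitrary.

\begin{defi}\label{defLambda}
Let $\kappa_F=d_F\zeta_F(2)/(2^nR_F\pi^{n+1})$. For $z\in\HH^n$ set
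\begin{align*}
\Omega(z)&=\sum_{\xi\in\dd^{-1},\ \xi_1>0}\sigma_{-1}(\xi)
\prod_{k=1}^n e_{\xi_k}(z_k),\\
\Lambda(z)&=i\pi\kappa_F\,z_1y_2\cdots y_n
-\frac{\sqrt{d_F}}{2^{n-1}R_F}\,\Omega(z).
\end{align*}
For $A=\mat abcd\in\Gamma$ with $c\neq0$ set
\begin{equation}\label{Phi}
\Phi(A,\hat z)=\frac1\pi\Ima\Big[\Lambda(Az)-\Lambda(z)
-\frac14\ln\big(-(c_1z_1+d_1)^2\big)\Big].
\end{equation}
\end{defi}

\noindent Remarks. 1) Up to a sign and an elementary term, $\Phi$ is the
generalized Dedekind sum of \cite{Ch}. We do not assume that the right
side of (\ref{Phi}) is independent of $z_1$; this will come out of the
argument.

2) The series $\Omega$ is the series $\Omega_1$ of \cite{Ch}, with equal
exponentials collected. In its coefficient, the arXiv version of
\cite{Ch} prints $2R_F$ where we have $2^{n-1}R_F$. For $n\neq2$ this is
a misprint. The value above is the one for which $\Lambda=\ln\eta$ when
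$F=\Q$, and for which $-4\Reel\Lambda$ is Asai's function, as \cite{Ch}
requires (compare \cite[\S1.1]{CD}). It is also the only value for which
$\Phi$ is well defined; see \S\ref{compl}.

\subsection{Homogeneous families and their Fourier transforms.}

For a row vector $v=(\mu,\nu)\in\R^2$ and $\tau\in\C$, put
$\ell_\tau(v)=\mu\tau+\nu$. For $B=\mat abcd\in SL_2(\R)$ we have
\begin{equation}\label{ell}
\ell_\tau(vB)=(c\tau+d)\,\ell_{B\tau}(v).
\end{equation}

\begin{defi}
A \emph{family} is a $C^\infty$ function $(s,v)\mapsto H_s(v)$ on
$\C\times(\R^2\setminus\{0\})$, holomorphic in $s$, such that
$H_s(tv)=|t|^{-2s}H_s(v)$ for all $t\in\R^*$. For $\xi\in\R$ and
$\Reel s>\frac12$ we put
$$\widehat H_s(\xi)=\int_\R H_s(1,x)\,e(-\xi x)\,dx.$$
\end{defi}

Thus $H_0$ is a smooth function on $\PP$. Every $\varphi\in C^\infty(\PP)$
arises in this way, from the family $\varphi(v)\|v\|^{-2s}$. For
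$\tau,\tau'\in\HH$ the quotient $\ell_{\tau'}/\ell_\tau$ never lies in
$(-\infty,0]$, so one such function is
$$\lambda_{\tau,\tau'}=\ln(\ell_{\tau'}/\ell_\tau).$$
It vanishes at $v=(0,1)$.

\begin{lem}\label{cont}
Let $H$ be a family.
\begin{enumerate}
\item For $\xi\neq0$, $\widehat H_s(\xi)$ extends to an entire function
of $s$. For $s$ in a compact set and every large enough integer $m$, it
is $O(|\xi|^{-m})$ uniformly in $s$ and $\xi\in\R^*$.
\item $\widehat H_s(0)$ extends meromorphically to $\C$, with at most
simple poles at $\frac12,-\frac12,-\frac32,\dots$ and residue
$H_{1/2}(0,1)$ at $\frac12$. If $H_s(0,1)=0$ for all $s$, then
$\widehat H_0(0)=\lim_{T\to\infty}\int_{-T}^TH_0(1,x)\,dx$.
\end{enumerate}
\end{lem}

\begin{proof}
By homogeneity $\partial_x^mH_s(1,x)=O\big((1+|x|)^{-2\Reel s-m}\big)$,
locally uniformly in $s$. Integration by parts gives
\begin{equation}\label{parts}
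\widehat H_s(\xi)=(2i\pi\xi)^{-m}\int_\R\partial_x^mH_s(1,x)\,e(-\xi x)\,dx .
\end{equation}
The integral converges absolutely for $2\Reel s+m>1$, which proves 1. For
2, the substitution $x=\pm1/t$ gives
$$\widehat H_s(0)=\int_{-1}^1H_s(1,x)\,dx
+\int_0^1\big[H_s(t,1)+H_s(-t,1)\big]\,t^{2s-2}\,dt .$$
The bracket is smooth and even in $t$. In its Taylor expansion, a term
$a_j(s)t^{2j}$ contributes $a_j(s)/(2s+2j-1)$, and a remainder $O(t^{2J})$
contributes a function holomorphic for $\Reel s>\frac12-J$. Here
$a_0(s)=2H_s(0,1)$. If $a_0=0$, the formula holds as it stands at $s=0$,
and we undo the substitution.
\end{proof}

\begin{lem}\label{values}
Let $\tau,\tau'\in\HH$ and $y=\Ima\tau$.
\begin{enumerate}
\item If $H_s=|\ell_\tau|^{-2s}$, then
$$\widehat H_s(0)=-2\pi y\,s+O(s^2),\qquad
\widehat H_s(\xi)=\frac{e_\xi(\tau)}{|\xi|}\,s+O(s^2)\quad(\xi\neq0).$$
\item If $H_s(v)=\lambda_{\tau,\tau'}(v)\|v\|^{-2s}$, then
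$\widehat H_0(\xi)=0$ for $\xi<0$, and
$$\widehat H_0(0)=-i\pi(\tau'-\tau),\qquad
\widehat H_0(\xi)=-\frac{e_\xi(\tau')-e_\xi(\tau)}{\xi}\quad(\xi>0).$$
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi\ne0$, use (\ref{parts}) with $m=2$. In case 1,
$\partial_x^2H_s(1,x)$ vanishes at $s=0$, and its $s$-derivative there is
$(x+\tau)^{-2}+(x+\bar\tau)^{-2}$. In case 2,
$\partial_x^2H_0(1,x)=(x+\tau)^{-2}-(x+\tau')^{-2}$. Both results follow
from the residue computation
$$(2i\pi\xi)^{-2}\int_\R\frac{e(-\xi x)}{(x+\tau)^2}\,dx=
\begin{cases}e(\xi\tau)/\xi&\text{if }\xi>0,\\0&\text{if }\xi<0,\end{cases}$$
and its complex conjugate.

Now let $\xi=0$. In case 1, $\widehat H_s(0)$ is
$I(s)=\int_\R(x^2+y^2)^{-s}dx$. We have $I(1)=\pi/y$, and integration by
parts gives $(2s-1)I(s)=2sy^2I(s+1)$. In case 2,
$H_0(1,x)=\int_\tau^{\tau'}\frac{dw}{x+w}$, and
$\int_{-T}^T\frac{dx}{x+w}\to-i\pi$ uniformly for $w\in[\tau,\tau']$.
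\end{proof}

\subsection{The linear form $D$.}

Fix $\hat z\in\HH^{n-1}$. For $v\in\OO^2$, let $v_k\in\R^2$ be its $k$-th
embedding. To a family $H$ we attach the series
$$Z_{\hat z}(H,s)=\sump_{v\in\OO^2/U_F}H_s(v_1)
\prod_{k=2}^n|\ell_{z_k}(v_k)|^{-2s}.$$
For $B\in\Gamma$ and a function $\varphi$ on $\R^2\setminus\{0\}$, write
$(\varphi|B)(v)=\varphi(vB_1)$.

\begin{prop}\label{propD}
The series $Z_{\hat z}(H,s)$ converges absolutely for $\Reel s>1$ and
extends meromorphically to $\C$. There is a linear form $D_{\hat z}$ on
$C^\infty(\PP)$, real on real functions, such that for every family $H$
\begin{equation}\label{lead}
Z_{\hat z}(H,s)=D_{\hat z}(H_0)\,s^{n-1}+O(s^n).
\end{equation}
It satisfies $D_{B\hat z}(\varphi|B)=D_{\hat z}(\varphi)$ for all
$B\in\Gamma$, and
\begin{equation}\label{Dvalues}
D_{\hat z}(1)=-2^{n-2}R_F,\qquad
D_{\hat z}(\lambda_{\tau,\tau'})
=2^{n-1}R_F\big[\Lambda(\tau',\hat z)-\Lambda(\tau,\hat z)\big].
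\end{equation}
\end{prop}

\begin{proof}
Put $H^1=H$ and $H^k_s=|\ell_{z_k}|^{-2s}$ for $k\geq2$, and let
$W_s(\xi)=\prod_{k=1}^n\widehat{H}^k_s(\xi_k)$. Let $s$ stay in a compact
set. For $m$ large and all nonzero $\xi\in\dd^{-1}$,
$$1\le\sigma_{1-2\Reel s}(\xi)\leq N(\xi\dd)^m=(d_F|\xi_1\cdots\xi_n|)^m .$$
Apply Lemma \ref{cont}.1 with exponent $m+n+1$ at the largest coordinate
of $\xi$, and with exponent $m$ at the others. We get
\begin{equation}\label{bound}
\sigma_{1-2\Reel s}(\xi)\,|W_s(\xi)|=O(\|\xi\|^{-n-1}),
\end{equation}
which is summable over $\dd^{-1}\setminus\{0\}$.

Let $\Reel s>1$. The vectors $v=(0,\nu)$ contribute $H_s(0,1)\zeta_F(2s)$
to $Z_{\hat z}$. The other classes are represented by the $(\mu,\nu)$ with
$\nu\in\OO$, where $\mu$ runs over generators of the nonzero ideals, one
for each. The lattice $\mu^{-1}\OO\subset\R^n$ has covolume
$\sqrt{d_F}/|N\mu|$ and dual $\mu\dd^{-1}$. By Poisson summation, a given
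$\mu$ contributes
$$|N\mu|^{-2s}\sum_{x\in\mu^{-1}\OO}\ \prod_{k=1}^nH^k_s(1,x_k)
=\frac{|N\mu|^{1-2s}}{\sqrt{d_F}}\sum_{\xi\in\mu\dd^{-1}}W_s(\xi).$$
This is legitimate because the summand on the left is continuous and
$O(\prod_k(1+|x_k|)^{-2})$, and the right side converges absolutely.
Summing over $\mu$, which (\ref{bound}) allows, we obtain
\begin{equation}\label{poisson}
\begin{split}
Z_{\hat z}(H,s)={}&H_s(0,1)\,\zeta_F(2s)
+\frac{\zeta_F(2s-1)}{\sqrt{d_F}}\,W_s(0)\\
&+\frac1{\sqrt{d_F}}\sump_{\xi\in\dd^{-1}}\sigma_{1-2s}(\xi)\,W_s(\xi).
\end{split}
\end{equation}
For the family $\|v\|^{-2s}$ and real $s>1$, the terms of $Z_{\hat z}$ are
positive, so this computation proves convergence. Absolute convergence in
general follows from $|H_s(v)|\leq C\|v\|^{-2\Reel s}$. The last sum in
(\ref{poisson}) converges normally on compact subsets of $\C$, so
(\ref{poisson}) also gives the continuation.

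By (\ref{zeta}) and Lemma \ref{values}.1, every term of (\ref{poisson})
vanishes to order at least $n-1$ at $s=0$. Since
$\sigma_1(\xi)=d_F|\xi_1\cdots\xi_n|\,\sigma_{-1}(\xi)$ and
$(-2\pi)^{n-1}\zeta_F(-1)/\sqrt{d_F}=-2^{n-1}R_F\kappa_F$, the
coefficient of $s^{n-1}$ is
\begin{equation}\label{coeff}
\begin{split}
&-2^{n-2}R_F\,H_0(0,1)-2^{n-1}R_F\kappa_F\,y_2\cdots y_n\,\widehat H_0(0)\\
&\qquad+\sqrt{d_F}\sump_{\xi\in\dd^{-1}}\sigma_{-1}(\xi)\,
|\xi_1|\widehat H_0(\xi_1)\prod_{k=2}^ne_{\xi_k}(z_k).
\end{split}
\end{equation}
It depends only on $H_0$: if $H_0=0$, then $H_s/s$ is again a family, so
$Z_{\hat z}(H,s)=O(s^n)$. This defines $D_{\hat z}$. Inserting the two
families of Lemma \ref{values} in (\ref{coeff}) gives (\ref{Dvalues}).

If $\varphi$ is real, the series attached to $\varphi(v)\|v\|^{-2s}$ is
real for real $s$, so $D_{\hat z}(\varphi)$ is real. Finally, for
$B=\mat abcd$, the substitution $v\mapsto vB$ and (\ref{ell}) give
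$$Z_{\hat z}(H,s)=Z_{B\hat z}(H|B,s)\prod_{k=2}^n|c_kz_k+d_k|^{-2s},$$
and the product equals $1$ at $s=0$.
\end{proof}

\section{The special value at $s=0$ and the invariant $\Psi(A)$.}

We now define the two sides of Charollois's identity, and recognize each
of them as a value of $D$.

\subsection{Quasi-elliptic matrices and their $L$-functions.}

A matrix $A=\mat abcd\in\Gamma$ is \emph{quasi-elliptic} if, for a
suitable numbering of the embeddings, $|\tr A_1|>2$ and $|\tr A_k|<2$ for
$k\geq2$. Then $(\tr A)^2-4$ is not a square in $F$. Hence $c\neq0$, and a
root $\omega$ of $(cX+d)X=aX+b$ generates a quadratic extension $K$ of
$F$. The eigenvalue $\epsilon=c\omega+d$ of $A$ is a unit of relative norm
$1$.

The two real embeddings $r_1,r_2$ of $K$ send $\omega$ to the fixed points
of $A_1$, and we order them so that $\omega_{r_2}<\omega_{r_1}$. For
$k\ge2$, let $\omega_k\in\HH$ be the fixed point of $A_k$, and put
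$\omega_c=(\omega_2,\dots,\omega_n)$. The map
$v=(\mu,\nu)\mapsto\beta=\mu\omega+\nu$ identifies $\OO^2$ with
$\mathcal M_\omega=\OO\,\omega+\OO$. It sends $vA$ to $\epsilon\beta$, and
\begin{equation}\label{norm}
\beta_{r_j}=\ell_{\omega_{r_j}}(v_1),\qquad
|N_{K/\Q}\,\beta|=|\beta_{r_1}\beta_{r_2}|
\prod_{k=2}^n|\ell_{\omega_k}(v_k)|^2 .
\end{equation}

\begin{defi}[\cite{Ch}]
Let $U_A$ be the group generated by $U_F$ and $\epsilon$. Set
\begin{align*}
L_A(s)&=\sign(c_1\tr A_1)\sump_{\beta\in\mathcal M_\omega/U_A}
\frac{\sign(\beta_{r_1}\beta_{r_2})}{|N_{K/\Q}\,\beta|^s}
\qquad(\Reel s>1),\\
\Psi(A)&=2^nR_F\,\Phi(A,\omega_c)-2^{n-2}R_F\sign(c_1\tr A_1).
\end{align*}
\end{defi}

\subsection{Comparison of $L_A^{(n-1)}(0)$ with $\Psi(A)$.}

\begin{theo}[Charollois]\label{main}
Let $A\in\Gamma$ be quasi-elliptic. Then $L_A$ extends meromorphically to
$\C$. It is holomorphic at $s=0$, vanishes there to order at least $n-1$,
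and
$$L_A^{(n-1)}(0)=(n-1)!\,\Psi(A).$$
\end{theo}

\begin{proof}
Neither side changes when $A$ is replaced by $-A$, so we assume
$\tr A_1>2$. Then $\epsilon_{r_1}>0$. Put $q=\epsilon_{r_1}^2\neq1$. Since
$\epsilon_{r_1}-\epsilon_{r_1}^{-1}=c_1(\omega_{r_1}-\omega_{r_2})$, we
have $q>1$ exactly when $c_1>0$. On $\PP$ we use the coordinate
$$u=\ell_{\omega_{r_1}}/\ell_{\omega_{r_2}}\in\R\cup\{\infty\},$$
in which $A$ acts by $u\mapsto qu$, according to (\ref{ell}). Write
$D=D_{\omega_c}$. As $A$ fixes $\omega_c$, we have
$D(\varphi|A)=D(\varphi)$ for all $\varphi\in C^\infty(\PP)$.

\medskip
\noindent i) \emph{A partition of unity.} Choose a smooth odd function
$\rho:\R\to\R$ that vanishes near $0$ and equals $\sign(u)$ for large
$|u|$. The function
$$\chi(u)=\rho(qu)-\rho(u)$$
vanishes near $0$ and near $\infty$. Therefore
$H_s=\chi\,|\ell_{\omega_{r_1}}\ell_{\omega_{r_2}}|^{-s}$ is a family. By
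(\ref{norm}),
$$Z_{\omega_c}(H,s)=\sump_{\beta\in\mathcal M_\omega/U_F}
\frac{\chi(\beta_{r_1}/\beta_{r_2})}{|N_{K/\Q}\,\beta|^s}.$$
Multiplication by $\epsilon$ preserves the norm and multiplies
$\beta_{r_1}/\beta_{r_2}$ by $q$; in particular $\epsilon^\Z$ acts freely
on the index set. Group the terms by orbits. The telescoping sum
$$\sum_{m\in\Z}\chi(q^mu)=\sign(c_1)\sign(u)\qquad(u\in\R^*)$$
shows that $Z_{\omega_c}(H,s)=L_A(s)$. By Proposition \ref{propD}, $L_A$
is meromorphic on $\C$ and
\begin{equation}\label{LD}
L_A(s)=D(\chi)\,s^{n-1}+O(s^n).
\end{equation}

\noindent ii) \emph{A coboundary.} Take any $\tau\in\HH$, and put
$w=(\tau-\omega_{r_1})/(\tau-\omega_{r_2})\in\HH$. The functions
$\frac\pi2\rho(u)$ and $\arg(w-u)$ have the same jump at $u=\infty$. More
precisely,
$$\psi(u)=\frac\pi2\,\rho(u)-\arg(w-u)$$
equals $-\frac\pi2-\arg(1-w/u)$ for large $|u|$, so it is smooth on $\PP$.
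We have
$$\frac\pi2\,\chi-\theta=\psi|A-\psi,\qquad\text{where}\quad
\theta(u)=\arg(w-qu)-\arg(w-u).$$
Hence $\theta$ is smooth on $\PP$, and $D(\chi)=\frac2\pi D(\theta)$.

\medskip
\noindent iii) \emph{The value $D(\theta)$.} The linear form
$w\,\ell_{\omega_{r_2}}-\ell_{\omega_{r_1}}$ vanishes at $(1,-\tau)$, so
it is a multiple of $\ell_\tau$. Thus $w-u$ is a constant multiple of
$\ell_\tau/\ell_{\omega_{r_2}}$, and (\ref{ell}) gives
$$\frac{w-qu}{w-u}=\epsilon_{r_1}\,(c_1\tau+d_1)\,
\frac{\ell_{A_1\tau}}{\ell_\tau}.$$
It follows that
$$\theta=\arg(c_1\tau+d_1)+\Ima\lambda_{\tau,A_1\tau}.$$
Indeed, the two sides are continuous on $\PP$ and congruent modulo $2\pi$,
and at $v=(0,1)$, where $u=1$, both lie in $(-\pi,\pi)$. Now
(\ref{Dvalues}) yields
$$D(\chi)=\frac{2^nR_F}\pi\Big[\Ima\big(\Lambda(A_1\tau,\omega_c)
-\Lambda(\tau,\omega_c)\big)-\frac12\arg(c_1\tau+d_1)\Big].$$
Since $2\arg(c_1\tau+d_1)=\arg\big(-(c_1\tau+d_1)^2\big)+\pi\sign(c_1)$,
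this reads
$$D(\chi)=2^nR_F\,\Phi(A,\omega_c)-2^{n-2}R_F\sign(c_1)=\Psi(A),$$
where (\ref{Phi}) is evaluated at $z=(\tau,\omega_c)$. In particular
$\Phi(A,\omega_c)$ does not depend on $\tau$. With (\ref{LD}), this proves
the theorem.
\end{proof}

\subsection{Two complements.}\label{compl}

The proof of Theorem \ref{main} is complete. Proposition \ref{propD} also
gives two related facts, which \cite{Ch} deduces from Asai's theorems.

\medskip
\noindent 1) \emph{The function $L_A$ is entire.} Only the first two terms
of (\ref{poisson}) can have poles. At $s=-\frac12,-\frac32,\dots$ the pole
of $W_s(0)$ has order at most $n$, and is cancelled by the zero of
$\zeta_F(2s-1)$. At $s=\frac12$ the two terms have at most simple poles,
with opposite residues $\pm2^{n-2}R_FH_{1/2}(0,1)/\sqrt{d_F}$. At $s=1$,
for the family of step i), the residue is a multiple of
$$\widehat H_1(0)=\frac1{\omega_{r_1}-\omega_{r_2}}
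\int_\R\chi(u)\,\frac{du}{|u|},$$
which is zero because $\chi$ is odd.

\medskip
\noindent 2) \emph{The function $\Phi(B,\hat z)$ is well defined for all
$\hat z$ and all $B=\mat abcd\in\Gamma$ with $c\ne0$.} By (\ref{ell}) and
continuity, $\lambda_{\tau,\tau'}|B-\lambda_{B_1\tau,B_1\tau'}$ is
constant. Its value at $(0,1)$ is
$\ln\frac{c_1\tau'+d_1}{c_1\tau+d_1}$. Applying $D_{B\hat z}$ gives
$$\Lambda(B_1\tau',B\hat z)-\Lambda(B_1\tau,B\hat z)
=\Lambda(\tau',\hat z)-\Lambda(\tau,\hat z)
+\frac12\ln\frac{c_1\tau'+d_1}{c_1\tau+d_1}.$$
So the bracket in (\ref{Phi}) has zero derivative in $z_1$. No other
coefficient of $\Omega$ in Definition \ref{defLambda} makes (\ref{Phi})
independent of $z_1$. For if two real coefficients did, then so would the
coefficient $0$, and with that coefficient (\ref{Phi}) is unbounded as
$\Reel z_1\to\infty$.

\subsection{Numerical examples.}

The following two cases serve as checks on the constants.

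\smallskip
Let $F=\Q$ and $A=\mat2312$, so that $\omega=\sqrt3$. For $\tau=-2+i$ we
have $A\tau=\tau+4$ and $c\tau+d=i$. Hence $\Phi(A)=4\kappa_\Q=\frac13$ and
$\Psi(A)=\frac16$. On the other side, genus theory identifies $L_A$ with
the product of the Dirichlet $L$-functions of discriminants $-3$ and $-4$,
whose values at $0$ are $\frac13$ and $\frac12$.

\smallskip
Let $F=\Q(\sqrt5)$ and $A=\mat t{-1}10$ with $t_1=(3+\sqrt5)/2$. Then
$\omega-1$ is a unit of the ring $\mathcal M_\omega$, and its relative
norm $2-t$ is negative at the first embedding. Multiplication by this unit
changes the sign of every term of $L_A$, so $L_A=0$. The theorem therefore
gives $\Phi(A,\omega_c)=\frac14$. Evaluating (\ref{Phi}) at $z_1=i$, one
finds to five decimals that the linear term of $\Lambda$ contributes
$0.25010$ and that the series $\Omega$ contributes $-0.00010$.

\begin{thebibliography}{C-D}

\bibitem[As]{As} T.~Asai, \emph{On a certain function analogous to
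$\log|\eta(z)|$}, Nagoya Math. J. 40 (1970), 193--211.

\bibitem[At]{At} M.~Atiyah, \emph{The logarithm of the Dedekind
$\eta$-function}, Math. Ann. 278 (1987), 335--380.

\bibitem[B-G]{BG} J.~Barge and \'E.~Ghys, \emph{Cocycles d'Euler et de
Maslov}, Math. Ann. 294 (1992), 235--265.

\bibitem[Ch]{Ch} P.~Charollois, \emph{Sommes de Dedekind associ\'ees \`a
un corps de nombres totalement r\'eel}, J. reine angew. Math. 610 (2007),
125--147. Numbering and formulas are cited from arXiv:math/0405262.

\bibitem[C-D]{CD} P.~Charollois and H.~Darmon, \emph{Arguments des
unit\'es de Stark et p\'eriodes de s\'eries d'Eisenstein}, Algebra Number
Theory 2 (2008), 655--688.

\bibitem[Ha]{Ha} Y.~Hara, \emph{On calculation of $L_K(1,\chi)$ for some
Hecke characters}, J. Math. Kyoto Univ. 33 (1993), 865--898.

\bibitem[Me]{Me} C.~Meyer, \emph{Die Berechnung der Klassenzahl Abelscher
K\"orper \"uber quadratischen Zahlk\"orpern}, Akademie-Verlag, Berlin,
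1957.

\bibitem[Ne]{Ne} J.~Neukirch, \emph{Algebraic Number Theory}, Springer,
Berlin, 1999.

\bibitem[Sh]{Sh} T.~Shintani, \emph{On evaluation of zeta functions of
totally real algebraic number fields at non-positive integers}, J. Fac.
Sci. Univ. Tokyo Sect. IA 23 (1976), 393--417.

\bibitem[Si]{Si} C.~L.~Siegel, \emph{Advanced Analytic Number Theory},
Tata Institute of Fundamental Research, Bombay, 1980.

\bibitem[Un]{Un} A.~Unterberger, \emph{Pseudodifferential Analysis,
Automorphic Distributions in the Plane and Modular Forms}, Birkh\"auser,
Basel, 2011.

\bibitem[Ya]{Ya} S.~Yamamoto, \emph{Hecke's integral formula for quadratic
extensions of a number field}, arXiv:math/0602618.

\bibitem[Za]{Za} D.~Zagier, \emph{Valeurs des fonctions z\^eta des corps
quadratiques r\'eels aux entiers n\'egatifs}, Ast\'erisque 41--42 (1977),
135--151.

\end{thebibliography}

\end{document}
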